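\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\num}[1]{\langle #1\rangle}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\sloppy
\title{Circle actions with bounded isotropy on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound for the first Pontryagin class of a manifold with a smooth circle action, when its even cohomology is that of projective space outside the middle degree. The bound depends only on the dimension and on the orders of the finite isotropy groups. We apply this result to the problem, raised by Dessai and Wiemeler, of determining which complete intersections admit a smooth circle action. In each complex dimension $n\ge 3$, only finitely many admit a non-trivial action whose finite isotropy groups have order at most a given number. Those admitting a semifree action are Fano, and for $n\ge 19$ they are exactly projective space and the quadric. The problem for actions with unrestricted isotropy is not settled here.
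\end{abstract}
\maketitle

\section{Introduction}
Let $X\subset \bC\bP^{n+r}$ be a smooth complete intersection of complex dimension $n\ge 3$, defined by equations of degrees $d_1,\dots,d_r\ge 2$. The underlying smooth manifold depends only on $n$ and the degrees. Projective space ($r=0$) and the quadric carry many holomorphic circle actions, while the remaining complete intersections have finite automorphism groups. A smooth action need not respect any complex structure, and Dessai and Wiemeler \cite{DW} raised the problem of deciding for which degrees $X$ admits a non-trivial smooth circle action. In this paper we show that the degrees are bounded in terms of the dimension and the isotropy of the action, and we solve the problem for semifree actions in high dimensions.

One source of obstructions is index theory. If $n$ is even and $X$ is spin and not Fano, then $\widehat{A}(X)\ne 0$ \cite{Brooks}, and there is no action by the theorem of Atiyah and Hirzebruch \cite{AH}. This says nothing when $n$ is odd or $X$ is not spin. Using equivariant cohomology, Dessai and Wiemeler \cite{DW} proved that for $n=3$ only projective space and the quadric admit an action, and that for each odd $n$ only finitely many complete intersections admit an effective action of a torus of rank two. We know of no earlier finiteness theorem for smooth circle actions in any dimension $n>3$, even for semifree actions.

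Such a theorem cannot come from the sign of the canonical class. Han, Li, Liu and Shen \cite{HLLS} recently answered a question of Yau by constructing semifree circle actions on two simply connected threefolds, one Calabi--Yau and one with ample canonical bundle. Both are complete intersections in a product of two projective spaces.

We prove that if $X$ admits a non-trivial smooth circle action whose finite isotropy groups have order at most $W$, then
\begin{equation}
\label{eqn:Main}
\sum_{i=1}^r (d_i^2-1)\le n(W^2+1)
\end{equation}
(Theorem \ref{thm:Finiteness}). Thus for fixed $n$ and $W$ there are finitely many possibilities. For a semifree action $W=1$, and \eqref{eqn:Main} implies that $X$ is Fano, so the examples of \cite{HLLS} have no counterpart in a single projective space of any dimension. For $n\ge 19$ we go further, and show that $X$ admits a non-trivial semifree action if and only if it is projective space or a quadric (Theorem \ref{thm:Semifree}). These results fall short of a full solution of the problem: we do not bound the degrees independently of $W$, and for $4\le n\le 18$ we only reduce the semifree case to a finite list.

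To explain the argument, let $x$ be the hyperplane class and write $p_1(X)=\sigma_1x^2$. An equivariant extension of $x$ attaches an integer to each fixed component, which we call its \emph{level}. The sum of the squares of the normal weights at a component of level $a$ is the value at $a$ of a quadratic polynomial with leading coefficient $\sigma_1$. This observation is also used in \cite{DW}. If there are at least three levels and $\sigma_1$ is very negative, concavity produces a large weight, and \eqref{eqn:Main} follows. If there are only two levels this gives no information, since $\sigma_1$ is then recorded in the Chern classes of the normal bundles rather than in their weights.

The main step is to prove that an action with two levels forces $\sigma_1>0$, whatever its isotropy. The argument applies to a larger class of manifolds, and we carry it out in that generality in Section \ref{sec:TwoLevels}. Section \ref{sec:Prelim} collects what we need from equivariant cohomology, and Section \ref{sec:Application} treats complete intersections. A short appendix proves that the isotropy submanifolds are orientable.

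\vspace{0.3cm}

\noindent \textbf{Notation.}
Cohomology has rational coefficients unless otherwise indicated. All manifolds whose dimension we use are even-dimensional, and $\dim$, $\codim$ denote \emph{half} the real dimension and codimension. Actions are smooth. An action of $S^1$ is \emph{semifree} if it is free outside the fixed point set. The subgroup of $S^1$ of order $m$ is denoted $\bZ_m$.

For a real vector bundle, $s_k$ denotes the $k^{th}$ Newton polynomial in the Pontryagin classes. Thus $s_1=p_1$, and $s_k=\sum z^{2k}$ for a complex bundle with Chern roots $z$.

For $k\ge 1$, Jordan's totient function is $J_k(m)=m^k\prod_{p|m}(1-p^{-k})$, the product being over primes. It satisfies
\begin{equation}
\label{eqn:Jordan}
J_k(m)>0,\qquad w^k=\sum_{m|w}J_k(m).
\end{equation}

\section{Equivariant cohomology and localization}\label{sec:Prelim}
In this section we introduce the class of manifolds to be studied, and record some consequences of the localization formula of Atiyah--Bott and Berline--Vergne \cite{AB,BV}. For cohomology projective spaces, arguments of this kind go back to Petrie \cite{Petrie}.

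\subsection{Manifolds of projective type.}
\begin{definition}
\label{def:ProjType}
Let $X$ be a closed, oriented, simply connected manifold of real dimension $2n\ge 6$, with $H_2(X;\bZ)\simeq \bZ$, and let $x$ generate $H^2(X;\bZ)$. We say $X$ is of \emph{projective type} if
\begin{enumerate}
\item $\int_X x^n\ne 0$;
\item $H^{2j}(X)=\bQ x^j$ whenever $2j\ne n$;
\item each rational Pontryagin class of $X$ is a multiple of a power of $x$.
\end{enumerate}
For $2k\le n$ we define $\sigma_k\in \bQ$ by $s_k(TX)=\sigma_kx^{2k}$.
\end{definition}
Throughout Sections \ref{sec:Prelim} and \ref{sec:TwoLevels}, $X$ is of projective type and carries an effective action of $S^1$.

Let $u$ be the standard generator of $H^2(BS^1;\bZ)$. The Gysin sequence of the circle bundle $X\times ES^1\rightarrow X\times_{S^1}ES^1$ reads
\begin{equation}
\label{eqn:Gysin}
H^{i-2}_{S^1}(X)\xrightarrow{u} H^i_{S^1}(X)\rightarrow H^i(X)\rightarrow H^{i-1}_{S^1}(X),
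\end{equation}
and holds with integer coefficients as well. Since $H^1_{S^1}(X;\bZ)=0$, the class $x$ has an integral equivariant extension. We choose one, and also denote it by $x$.

\begin{lemma}
\label{lem:Polynomial}
A class $\alpha\in H^{2j}_{S^1}(X)$ is a homogeneous polynomial of degree $j$ in $x$ and $u$ in each of the following cases: $2j<n$; $n$ is odd; $2j=n$ and the image of $\alpha$ in $H^n(X)$ is a multiple of $x^j$.
\end{lemma}
\begin{proof}
In each case the image of $\alpha$ in $H^{2j}(X)$ is $bx^j$ for some $b\in \bQ$. By \eqref{eqn:Gysin}, $\alpha-bx^j=u\alpha'$, and $\alpha'$ falls under one of the first two cases. The result follows by induction on $j$.
\end{proof}

\subsection{Levels and weights.}
Let $F$ be a component of the fixed point set. Its normal bundle is a sum $\bigoplus_{w\ge 1}N_w$ of complex vector bundles, where $S^1$ acts on $N_w$ with weight $w$. We write $n_w$ for the rank of $N_w$, and call $w$ a \emph{weight} of $F$ if $n_w>0$. A weight is the order of a finite isotropy group. We orient $F$ using the orientation of $X$ and the complex structure of the normal bundle.

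The restriction of $x$ to $F$ has the form $x_F+au$, with $x_F\in H^2(F)$ and $a\in \bZ$. We call $a$ the \emph{level} of $F$. Changing the extension of $x$ translates all the levels by the same integer, so any given level may be taken to be $0$. For a level $a$, let $f_a$ be the largest $j$ such that $x_F^j\ne 0$ for some component $F$ of level $a$.

From now on we set $u=1$, which loses nothing for homogeneous classes. A homogeneous polynomial in $x,u$ then becomes a polynomial $P(t)$ in one variable, and its restriction to $F$ is $P(a+x_F)\in H^{\mathrm{ev}}(F)$. The equivariant Euler class of the normal bundle of $F$ becomes
\[ e_F=\prod_w w^{n_w}C_w,\qquad C_w=\prod_z\Big(1+\frac{z}{w}\Big),\]
where $z$ runs over the Chern roots of $N_w$.

Suppose $4k\le n$, or $n$ is odd. By Lemma \ref{lem:Polynomial}, the equivariant class $s_k(TX)$ is represented by a polynomial $P_k(t)$ of degree at most $2k$. If $2k\le n$, the coefficient of $t^{2k}$ is $\sigma_k$. In particular $P_1$ is always defined. Restricting to $F$ gives
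\[ P_k(a+x_F)=s_k(TF)+\sum_w\sum_z (w+z)^{2k}.\]
Since $s_k(TF)\in H^{4k}(F)$, the components in $H^{2j}(F)$ satisfy
\begin{equation}
\label{eqn:Jets}
\frac{P_k^{(j)}(a)}{j!}\,x_F^j=\binom{2k}{j}\sum_w w^{2k}\sum_z \Big(\frac{z}{w}\Big)^j,\qquad 0\le j<2k.
\end{equation}
The case $k=1$, $j=0$ is
\begin{equation}
\label{eqn:SumSquares}
P_1(a)=\sum_w n_ww^2.
\end{equation}

\subsection{The localization formula.}
Consider the rational function
\begin{equation}
\label{eqn:DefR}
R(t)=\sum_F\int_F\frac{1}{(t-a-x_F)\,e_F}=\sum_F\sum_{j\ge 0}\frac{1}{(t-a)^{j+1}}\int_F\frac{x_F^j}{e_F},
\end{equation}
where $a$ denotes the level of $F$. By the localization formula, the coefficient of $t^{-j-1}$ in the expansion of $R$ at infinity is the equivariant integral $\int_Xx^j$. This is zero for $j<n$ and non-zero for $j=n$. Let $\mu_a\ge 0$ be the order of the pole of $R$ at the level $a$. It follows that
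\begin{equation}
\label{eqn:Factor}
R(t)=\frac{q(t)}{\prod_a(t-a)^{\mu_a}},\qquad \deg q=\sum_a\mu_a-n-1,
\end{equation}
where $q$ is a non-zero polynomial, and $q(a)\ne 0$ whenever $\mu_a>0$. From \eqref{eqn:DefR} we have $\mu_a\le f_a+1\le n$. Hence
\begin{equation}
\label{eqn:Count}
\sum_a(f_a+1)\ge \sum_a\mu_a\ge n+1,
\end{equation}
and there are at least two levels.

\subsection{Submanifolds of large dimension.}
Let $Y$ be a component of $X^{S^1}$, or of $X^{\bZ_m}$ for some $m\ge 2$. It is a closed invariant submanifold of positive even real codimension, and it is orientable by Proposition \ref{prop:Orientable}. Each fixed component is either contained in $Y$ or disjoint from it.

\begin{lemma}
\label{lem:Thom}
Suppose $\dim Y>n/2$. There is a polynomial $\Theta_Y(t)$ of degree at most $\codim Y$ such that each level $a$ has one of the following two properties.
\begin{enumerate}
\item Every component $F$ of level $a$ lies in $Y$. In this case $\Theta_Y(a)\ne 0$ and
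\[ \Theta_Y(a+x_F)=\Theta_Y(a)\prod C_w,\]
the product being over the weights of $F$ that are normal to $Y$.
\item No component of level $a$ lies in $Y$. In this case $(t-a)^{f_a+1}$ divides $\Theta_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equivariant Poincar\'e dual of $Y$ has degree less than $n$, so by Lemma \ref{lem:Polynomial} it is represented by a polynomial $\Theta_Y$. If $F\subset Y$ then $\Theta_Y(a+x_F)=\pm\prod w^{n_w}C_w$, which has non-zero constant term. If $F\cap Y=\emptyset$ then $\Theta_Y(a+x_F)=0$. The number $\Theta_Y(a)$ therefore decides which case occurs for all components of level $a$. In the second case, expanding $\Theta_Y(a+x_F)=0$ on a component with $x_F^{f_a}\ne 0$ shows that $\Theta_Y^{(j)}(a)=0$ for $j\le f_a$.
\end{proof}

\section{A positivity property for actions with two levels}\label{sec:TwoLevels}
In this section we determine the sign of the first Pontryagin class when the action has two levels. No assumption is made on the isotropy groups or on the number of fixed components.

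\subsection{A bound for the first Pontryagin class.}
We begin with the basic examples.
\begin{example}
Let $S^1$ act on $\bC\bP^n$ by multiplying some, but not all, of the homogeneous coordinates by $\lambda\in S^1$. There are two levels, the function $q$ of \eqref{eqn:Factor} is constant, and $\sigma_1=n+1$.
\end{example}
\begin{example}
Let $n=2h$, and let $S^1$ act on the quadric $\sum_{i=0}^hy_iz_i=0$ by $[y:z]\mapsto [y:\lambda z]$. The fixed point set consists of two copies of $\bC\bP^h$ at different levels. Here $q$ has degree one, and $\sigma_1=n-2$.
\end{example}
The main result of this section is the following.
\begin{theorem}
\label{thm:TwoLevels}
Let $X$ be a manifold of projective type with an effective circle action. If there are exactly two levels, then $\sigma_1>0$.
\end{theorem}

\begin{corollary}
\label{cor:Bound}
Let $X$ be a manifold of projective type, of real dimension $2n$, with a non-trivial circle action whose finite isotropy groups have order at most $W$. Then $\sigma_1\ge 1-nW^2$.
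\end{corollary}
\begin{proof}
Dividing by the kernel, we may assume the action is effective. We may also assume $\sigma_1\le 0$. By Theorem \ref{thm:TwoLevels} there are then three levels $a<a'<a''$. Write $a'=\lambda a+(1-\lambda)a''$ with $0<\lambda<1$. Since $P_1$ is quadratic,
\[ P_1(a')=\lambda P_1(a)+(1-\lambda)P_1(a'')-\sigma_1(a'-a)(a''-a').\]
By \eqref{eqn:SumSquares}, the value of $P_1$ at any level lies between $1$ and $nW^2$. The levels are integers, so $nW^2\ge 1-\sigma_1$.
\end{proof}

The remainder of this section is devoted to the proof of Theorem \ref{thm:TwoLevels}. Assume there are exactly two levels. We call a level \emph{large} if $\mu_a\ge (n+1)/2$. By \eqref{eqn:Count} at least one level is large. We fix a large level and take it to be $0$. The other level is denoted $\Delta$, and we put $\mu'=\mu_\Delta\ge 1$.

\subsection{Isotropy submanifolds.}
Let $F$ be a component of level $0$ whose dimension $D$ is maximal. Since $\mu_0\le D+1$, we have
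\begin{equation}
\label{eqn:DBounds}
D\ge \frac{n-1}{2},\qquad \mu'\ge n+1-\mu_0\ge n-D.
\end{equation}
Let $\cD$ be the set of positive integers that divide some weight of $F$. It contains $1$. For $m\in\cD$ let $Y_m$ be the component of $X^{\bZ_m}$ containing $F$, so that $Y_1=X$. For $m\ge 2$ we have $\dim Y_m\ge D+1>n/2$, and we write $\Theta_m$ for the polynomial of Lemma \ref{lem:Thom}. We put $\Theta_1=1$.

For any fixed component $F'$, let $\nu_m(F')$ be the number of its weights divisible by $m$, counted with multiplicity.

\begin{lemma}
\label{lem:Strata}
\mbox{}
\begin{enumerate}
\item For $m\in \cD$, the submanifold $Y_m$ contains the whole fixed point set.
\item All components of level $0$ have dimension $D$, and they have the same weights with the same multiplicities.
\item We have $\mu_0=D+1$. If $D>n/2$, then $F$ is the only component of level $0$, and $\mu'=n-D$.
\end{enumerate}
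\end{lemma}
\begin{proof}
(1) Let $m\ge 2$. By Lemma \ref{lem:Thom}, $Y_m$ contains all components of level $0$. If it did not contain those of level $\Delta$, the non-zero polynomial $\Theta_m$ would be divisible by $(t-\Delta)^{\mu'}$. But $\deg\Theta_m<n-D\le \mu'$.

(2) Let $F'$ have level $0$ and dimension $D-\delta$, where $\delta\ge 0$. For $m\in \cD$, computing $\dim Y_m$ at $F$ and at $F'$ gives $\nu_m(F')=\nu_m(F)+\delta$. For $m\notin\cD$ we have $\nu_m(F')\ge 0=\nu_m(F)$. On the other hand, by \eqref{eqn:Jordan} and \eqref{eqn:SumSquares},
\[ \sum_mJ_2(m)\nu_m(F')=P_1(0)=\sum_mJ_2(m)\nu_m(F).\]
Since $J_2>0$, it follows that $\nu_m(F')=\nu_m(F)$ for all $m$, and $\delta=0$. The numbers $\nu_m$ determine the $n_w$ by descending induction.

(3) If $D\le n/2$, then the integers $\mu_0$ and $D+1$ satisfy $(n+1)/2\le \mu_0\le D+1\le n/2+1$, so they are equal. If $D>n/2$, apply Lemma \ref{lem:Thom} to $Y=F$. It shows that $F$ is the only component of level $0$, and that $\mu'\le \deg\Theta_F\le n-D$. Both inequalities for $\mu'$ in \eqref{eqn:DBounds} are then equalities.
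\end{proof}

\subsection{Tame classes.}
Let $Z$ be the union of the components of level $0$. By Lemma \ref{lem:Strata} it is a closed oriented manifold of dimension $D$, and the bundles $N_w$ have constant rank on $Z$. In this subsection we write $x$ for the class in $H^2(Z)$ given by the $x_F$. The coefficient of $t^{-D-1}$ in the Laurent expansion of $R$ at $0$ is $v/\prod_w w^{n_w}$, where
\[ v=\int_Zx^D.\]
Since $\mu_0=D+1$, we have $v\ne 0$.

When $n$ is even, the cohomology of $Z$ may be much larger than the subring generated by $x$. The next definition isolates a weaker property that is sufficient for our purposes.
\begin{definition}
Let $\alpha=\sum_j\alpha_j$, with $\alpha_j\in H^{2j}(Z)$. We say $\alpha$ is \emph{tame} if $\alpha_j\in \bQ x^j$ for all $j\le D/2$. For any $\alpha$ we put
\[ \num{\alpha}(t)=\frac{1}{v}\sum_{j=0}^Dt^j\int_Zx^{D-j}\alpha_j\in \bQ[t].\]
\end{definition}
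The tame classes form a subalgebra containing $x$. It is closed under inverses and logarithms of classes with $\alpha_0=1$, and under exponentials of classes with $\alpha_0=0$. If $\alpha$ and $\beta$ are tame, then
\begin{equation}
\label{eqn:Mult}
\num{\alpha\beta}\equiv \num{\alpha}\num{\beta}\mod t^{D+1}.
\end{equation}
Indeed, in a product $\alpha_i\beta_j$ with $i+j\le D$, one of the two factors is a rational multiple of a power of $x$. Note also that $\num{x}=t$.

\begin{lemma}
\label{lem:Tame}
Each of the classes $C_w\in H^{\mathrm{ev}}(Z)$ is tame.
\end{lemma}
\begin{proof}
Let $C=\prod_wC_w$. By Lemmas \ref{lem:Thom} and \ref{lem:Strata},
\begin{equation}
\label{eqn:Partial}
\prod_{m|w}C_w=C\cdot\frac{\Theta_m(0)}{\Theta_m(x)}\qquad (m\in\cD),
\end{equation}
where the product is over the multiples $w$ of $m$. By descending induction on $w$, it suffices to show that $C$ is tame. If $D>n/2$ then $Z=F$ and $C=\Theta_F(x)/\Theta_F(0)$, so there is nothing more to prove.

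Suppose $D\le n/2$. Choose $k$ such that $P_k$ is defined and $2k>D/2$. For even $n$ we may take $k=\lfloor n/4\rfloor$, and for odd $n$ any large $k$ will do. Fix $j$ with $1\le j\le D/2$, and put $y_w=\sum_z(z/w)^j$, the sum being over the Chern roots of $N_w$. The component of $\log C_w$ in $H^{2j}(Z)$ is $(-1)^{j-1}y_w/j$. Taking logarithms in \eqref{eqn:Partial} therefore gives
\[ \sum_{m|w}y_w\equiv \sum_wy_w\mod \bQ x^j\qquad (m\in\cD).\]
By \eqref{eqn:Jets} and \eqref{eqn:Jordan},
\[ 0\equiv\sum_ww^{2k}y_w=\sum_{m\in\cD}J_{2k}(m)\sum_{m|w}y_w\equiv\Big(\sum_{m\in\cD}J_{2k}(m)\Big)\sum_wy_w\mod\bQ x^j.\]
The factor in parentheses is positive, so $\sum_wy_w\in\bQ x^j$. Thus $\log C$ is tame, and so is $C$.
\end{proof}

The polynomial $\num{C_w}$ has constant term $1$ and degree at most $n_w$. We also have $q(0)\ne 0$. We may therefore factor
\begin{equation}
\label{eqn:Roots}
\num{C_w}(t)=\prod_{i=1}^{n_w}(1-\eta_{w,i}t),\qquad q(t)=q(0)\prod_{i=1}^{\deg q}(1-\eta_{0,i}t),
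\end{equation}
with complex numbers $\eta_{w,i}$, which for $w\ge 1$ may be zero. There are $n-D$ numbers with $w\ge 1$, and $\deg q=D+\mu'-n$ by \eqref{eqn:Factor}. So there are $\mu'$ numbers in all, and we refer to them as \emph{the numbers $\eta$}.

\begin{proposition}
\label{prop:Congruence}
The numbers $\eta$ satisfy
\begin{equation}
\label{eqn:Congruence}
\prod_\eta(1-\eta t)\equiv\Big(1-\frac{t}{\Delta}\Big)^{\mu'}\mod t^{D+1}.
\end{equation}
Moreover, one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu'\le D$, every $\eta$ equals $1/\Delta$, and $q$ is constant.
\item $\mu'=D+1$, the level $\Delta$ is also large, and all fixed components have dimension $D=\lfloor n/2\rfloor$. The degree of $q$ is $1$ for even $n$ and $0$ for odd $n$. The numbers $1-\Delta\eta$ are the roots of a polynomial of the form $\zeta^{D+1}-\kappa$, with $\kappa\in \bC$.
\end{enumerate}
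\end{proposition}
\begin{proof}
The terms of level $\Delta$ in \eqref{eqn:DefR} are regular at $t=0$. Hence
\[ \frac{q(t)}{(t-\Delta)^{\mu'}}=t^{D+1}R(t)\equiv\frac{v}{\prod_ww^{n_w}}\,\num{C^{-1}}(t)\mod t^{D+1}.\]
Multiply by $(t-\Delta)^{\mu'}\prod_w\num{C_w}$, and use Lemma \ref{lem:Tame} and \eqref{eqn:Mult}. After normalizing the constant terms we obtain \eqref{eqn:Congruence}.

If $\mu'\le D$, both sides of \eqref{eqn:Congruence} have degree at most $D$, so they are equal. Since $q(\Delta)\ne 0$, we are in case (a).

Suppose $\mu'\ge D+1=\mu_0$. Then $\Delta$ is large, and Lemma \ref{lem:Strata} applies to it as well. The last statement of that lemma shows that if a component at one level had dimension greater than $n/2$, the pole order at the other level would be less than $n/2$. Since both levels are large, this does not happen. By \eqref{eqn:DBounds} all components have dimension $\lfloor n/2\rfloor$, and $\mu'=D+1$. The degree of $q$ is $2D+1-n$. Finally, the two sides of \eqref{eqn:Congruence} differ by a multiple of $t^{D+1}$. Substituting $t=1/y$ shows that $\prod_\eta(y-\eta)-(y-1/\Delta)^{D+1}$ is constant, which is the last assertion.
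\end{proof}

\subsection{Proof of Theorem \ref{thm:TwoLevels}.}
We first compare the two levels in case (b) of Proposition \ref{prop:Congruence}. In this case the numbers $1-\Delta\eta$ have a common absolute value $\vartheta$. Let $\vartheta'$ be the corresponding number when the roles of the levels are interchanged, that is, when $t$ is replaced by $t-\Delta$ and $\Delta$ by $-\Delta$.

\begin{lemma}
\label{lem:Swap}
In case \textup{(b)} we have $P_1(0)=P_1(\Delta)$. If in addition $n$ is even, or some weight is greater than $1$, then $\min(\vartheta,\vartheta')\le 1$.
\end{lemma}
\begin{proof}
Suppose $m$ divides a weight at either level. By Lemma \ref{lem:Strata}(1), applied to that level, a single component of $X^{\bZ_m}$ contains the fixed point set. All fixed components have the same dimension, so $\nu_m$ takes the same value on all of them. Thus the weights at the two levels agree, and $P_1(0)=P_1(\Delta)$ by \eqref{eqn:SumSquares}.

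Suppose $\vartheta>1$. Then none of the numbers $\eta$ is zero. We claim there is $t_0\ne 0,\Delta$ such that $1/t_0$ is one of the numbers $\eta$ for the level $0$, and $1/(t_0-\Delta)$ is one of the numbers $\eta$ for the level $\Delta$. If $n$ is even, take the root of $q$. If $n$ is odd, choose $m\in\cD$ with $m\ge 2$. By Lemma \ref{lem:Thom} and \eqref{eqn:Mult},
\[ \Theta_m(t)\equiv\Theta_m(0)\prod_{m\nmid w}\num{C_w}(t)\mod t^{D+1}.\]
Both sides have degree at most $\codim Y_m\le n-D-1=D$, so they are equal. As no $\eta$ vanishes, $\Theta_m$ has degree $\codim Y_m\ge 1$. The same argument expresses $\Theta_m(\Delta+t)$ in terms of the polynomials $\num{C_w}$ at the level $\Delta$, and we take for $t_0$ any root of $\Theta_m$. This proves the claim. It follows that
\[ \vartheta=\frac{|t_0-\Delta|}{|t_0|},\qquad \vartheta'=\frac{|t_0|}{|t_0-\Delta|},\]
and so $\vartheta'<1$.
\end{proof}

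\begin{proof}[\textbf{Proof of Theorem} \ref{thm:TwoLevels}]
Take $k=j=1$ in \eqref{eqn:Jets}, and apply $\num{\cdot}$. Since $D\ge 1$, this gives $P_1'(0)=-2\sum_{w\ge 1}\sum_iw^2\eta_{w,i}$. Therefore
\begin{equation}
\label{eqn:Sigma}
\sigma_1\Delta^2=P_1(\Delta)-P_1(0)-\Delta P_1'(0)=P_1(\Delta)-P_1(0)+2\sum_{w\ge 1}\sum_iw^2\Delta\eta_{w,i}.
\end{equation}
In case (a) of Proposition \ref{prop:Congruence}, the double sum equals $\sum_w n_ww^2=P_1(0)$. Hence $\sigma_1\Delta^2=P_1(\Delta)+P_1(0)>0$.

In case (b) we have $P_1(\Delta)=P_1(0)$, and we must show that the double sum is positive. If $n$ is odd and all weights are $1$, it is the sum of all the numbers $\Delta\eta$, which equals $\mu'$ by \eqref{eqn:Congruence}. Otherwise, by Lemma \ref{lem:Swap}, we may label the levels so that $\vartheta\le 1$. Then $|1-\Delta\eta|\le 1$, so $\operatorname{Re}(\Delta\eta)\ge 0$, with equality only for $\eta=0$. At most one $\eta$ is zero, because $1$ is not a multiple root of $\zeta^{D+1}-\kappa$. The double sum is real and has $n-D\ge 2$ terms, so it is positive.
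\end{proof}

\section{Application to complete intersections}\label{sec:Application}
In this section we deduce \eqref{eqn:Main} from the results of Section \ref{sec:TwoLevels}. We then use the higher Pontryagin classes to determine which complete intersections of large dimension admit semifree actions.

\subsection{Finiteness.}
Let $X\subset\bC\bP^{n+r}$ be a smooth complete intersection of dimension $n\ge 3$ and degrees $d_1,\dots,d_r\ge 2$, and let $x$ be the hyperplane class. The tangent bundle is stably isomorphic to $(n+r+1)\mathcal{O}(1)-\bigoplus_i\mathcal{O}(d_i)$. By the Lefschetz hyperplane theorem and Poincar\'e duality, $X$ is therefore of projective type, with
\begin{equation}
\label{eqn:SigmaCI}
\sigma_k=n+r+1-\sum_{i=1}^rd_i^{2k}.
\end{equation}

\begin{theorem}
\label{thm:Finiteness}
Suppose $X$ admits a non-trivial smooth circle action whose finite isotropy groups have order at most $W$. Then
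\[ \sum_{i=1}^r(d_i^2-1)\le n(W^2+1).\]
In particular, for given $n\ge 3$ and $W$, only finitely many multidegrees occur. If the fixed point set has at most two components, then $\sum_i(d_i^2-1)\le n$, whatever the value of $W$.
\end{theorem}
\begin{proof}
Since $\sigma_1=n+1-\sum_i(d_i^2-1)$, this is Corollary \ref{cor:Bound} and Theorem \ref{thm:TwoLevels}.
\end{proof}

\begin{corollary}
A complete intersection of dimension $n\ge 3$ that admits a non-trivial semifree circle action is Fano.
\end{corollary}
\begin{proof}
Taking $W=1$ gives $3\sum_i(d_i-1)\le\sum_i(d_i^2-1)\le 2n$. Hence the first Chern class $\big(n+1-\sum_i(d_i-1)\big)x$ is positive.
\end{proof}

\subsection{Semifree actions.}
Projective space and the quadric admit semifree actions in every dimension. On the quadric $z_0z_1+z_2^2+\dots+z_{n+1}^2=0$, for example, one multiplies $z_0$ by $\lambda$ and $z_1$ by $\lambda^{-1}$.

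\begin{theorem}
\label{thm:Semifree}
A complete intersection of complex dimension $n\ge 19$ admits a non-trivial semifree smooth circle action if and only if it is projective space or a quadric.
\end{theorem}

For the proof, let $n\ge 19$ and $r\ge 1$, and suppose $X$ carries a non-trivial semifree action. We must show that $r=1$ and $d_1=2$. The polynomials $P_1,\dots,P_4$ are defined, and $\sigma_1>\sigma_2>\sigma_3$ by \eqref{eqn:SigmaCI}.

All weights are equal to $1$. For $0\le j<2k$ put
\[ \gamma_k(a,j)=\frac{P_k^{(j)}(a)}{2k(2k-1)\cdots(2k-j+1)}.\]
On a component $F$ of level $a$, equation \eqref{eqn:Jets} becomes
\begin{equation}
\label{eqn:Gamma}
\gamma_k(a,j)\,x_F^j=\sum_zz^j,
\end{equation}
the sum being over the Chern roots of the normal bundle. The right hand side does not involve $k$. Consequently
\begin{equation}
\label{eqn:Independent}
\text{for $j\le f_a$, the number $\gamma_k(a,j)$ is independent of $k$, for $j<2k\le 8$.}
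\end{equation}
In particular $P_k(a)$ is the common codimension $c_a$ of the components of level $a$.

\begin{lemma}
\label{lem:Dichotomy}
One of the following holds, for a suitable choice of the extension of $x$.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item The number $0$ is a level with $f_0>n/2$, and $\sum_{a\ne 0}(f_a+1)\le 9$.
\item There are levels $0$ and $\Delta\ne 0$ with $f_0\ge 4$ and $f_\Delta\ge 3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $0$ to be a level at which $f_a$ is largest. The polynomial $P_2-P_1$ vanishes at every level. If it is not identically zero, there are at most four levels, and $f_0\ge 4$ by \eqref{eqn:Count}. If (II) fails, then $f_a\le 2$ for $a\ne 0$. Hence $\sum_{a\ne 0}(f_a+1)\le 9$, and $f_0\ge n-9>n/2$.

If $P_2=P_1$, then $\sigma_2=0$, so $\sigma_1\ne 0$ and $\sigma_3\ne 0$. The polynomial $P_3-P_1$ has degree six and vanishes at every level, so there are at most six levels. At a level with $f_a\ge 1$ we have $P_2'(a)=2P_1'(a)$ by \eqref{eqn:Independent}, and hence $P_1'(a)=0$. There is at most one such level. So $f_a=0$ for $a\ne 0$, and $f_0\ge n-5$. Thus (I) holds.
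\end{proof}

\subsection{A component of large dimension.}
\begin{lemma}
\label{lem:CaseI}
In case \textup{(I)}, $X$ is a quadric.
\end{lemma}
\begin{proof}
Let $F$ be a component of level $0$ with $x_F^{f_0}\ne 0$, and put $e_b=f_b+1$ for the levels $b\ne 0$. By Lemma \ref{lem:Thom}, $\Theta_F$ is divisible by $\prod_b(t-b)^{e_b}$ and has degree at most $\codim F$. By \eqref{eqn:Count}, $\sum_be_b\ge n-f_0\ge\codim F$. Thus $\sum_be_b=\codim F$, and the total Chern class of the normal bundle of $F$ is $\prod_b(1-x_F/b)^{e_b}$. Since $f_0\ge 5$, equation \eqref{eqn:Gamma} determines all but the top coefficient of $P_k$ for $k\le 3$:
\begin{equation}
\label{eqn:PkCaseI}
P_k(t)=\alpha_kt^{2k}+\sum_be_b\Big(1-\frac{t}{b}\Big)^{2k},\qquad \alpha_k\in\bQ.
\end{equation}
Let $a\ne 0$ be a level. Solving $P_k(a)=c_a$ for $\alpha_k$, we find
\begin{equation}
\label{eqn:SigmaCaseI}
\sigma_k=\frac{c_a}{a^{2k}}+\sum_be_b\bigg(\frac{1}{b^{2k}}-\Big(\frac1a-\frac1b\Big)^{2k}\bigg),\qquad k=1,2,3.
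\end{equation}
Let $h(y)=y^2(y^2-1)^2\ge 0$. Computing $\sigma_1-2\sigma_2+\sigma_3$ from \eqref{eqn:SigmaCI} and from \eqref{eqn:SigmaCaseI} gives
\[ 36\le\sum_ih(d_i)\le\sum_be_b\,h\Big(\frac1a-\frac1b\Big).\]
If $|a|\ge 2$, the arguments of $h$ on the right lie in $[-\frac32,\frac32]$, where $h<4$. Since $\sum_be_b\le 9$, this is impossible. If $a$ were the only non-zero level, the right hand side would be $0$. Hence the levels are $-1,0,1$.

With $a=1$, equation \eqref{eqn:SigmaCaseI} now reads $\sigma_k=c_1+e_1+e_{-1}-4^ke_{-1}$. It follows that
\[ 0=\sigma_3-5\sigma_2+4\sigma_1=-\sum_id_i^2(d_i^2-1)(d_i^2-4),\]
so every $d_i$ equals $2$. Then $12r=\sigma_1-\sigma_2=12e_{-1}$. Taking $a=-1$ gives $r=e_1$ in the same way. By \eqref{eqn:PkCaseI}, $\alpha_k=c_1-4^kr$ and
\[ \gamma_k(1,1)=\alpha_k+2^{2k-1}r=c_1-2^{2k-1}r.\]
This depends on $k$, so $f_1=0$ by \eqref{eqn:Independent}. Hence $r=e_1=1$.
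\end{proof}

\subsection{Two components of moderate dimension.}
In case (II) we use the coordinate $s=t/\Delta$, and write $Q_k(s)=P_k(\Delta s)$. The two distinguished levels become $s=0$ and $s=1$.

\begin{lemma}
\label{lem:Model}
In case \textup{(II)} there are rational numbers $A_0,A_1,B,G$ such that
\[ Q_k(s)=A_0s^{2k}+A_1(s-1)^{2k}+B(2s-1)^{2k}+G,\qquad k=1,\dots,4.\]
\end{lemma}
\begin{proof}
By \eqref{eqn:Independent}, the sequence $(Q_k)$ has the following property. The quotient of the $j^{th}$ derivative of $Q_k$ by $2k(2k-1)\cdots(2k-j+1)$ is independent of $k>j/2$, both at $s=0$ for $j\le 4$ and at $s=1$ for $j\le 3$. The four sequences $s^{2k}$, $(s-1)^{2k}$, $(2s-1)^{2k}$ and $1$ have the same property.

Every polynomial $Q_1$ of degree at most two satisfies $Q_1(1)-Q_1(0)=\frac12(Q_1'(0)+Q_1'(1))$. Therefore
\[ Q_2(1)-Q_2(0)=\tfrac14\big(Q_2'(0)+Q_2'(1)\big).\]
This equation defines a hyperplane in the space of polynomials of degree at most four. The polynomials $s^4$, $(s-1)^4$, $(2s-1)^4$, $1$ lie in it and are linearly independent, so they span it. We may thus choose $A_0,A_1,B,G$ so that the asserted formula holds for $k=2$.

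Let $E_k$ be the difference of the two sides. The sequence $(E_k)$ has the property above, and $E_2=0$. Then $E_1$ vanishes to order two at $0$ and $1$, and $E_3$ vanishes to order four at $0$ and $1$. Hence $E_1=E_3=0$. Finally $E_4$ vanishes to order five at $0$ and to order four at $1$. It has degree at most eight, so $E_4=0$.
\end{proof}

\begin{lemma}
\label{lem:CaseII}
In case \textup{(II)}, every $d_i$ equals $2$, $B=-r$, and there are exactly two levels.
\end{lemma}
\begin{proof}
Comparing top coefficients in Lemma \ref{lem:Model} gives
\[ (n+r+1)\Delta^{2k}-\sum_i(\Delta^2d_i^2)^k=A_0+A_1+4^kB,\qquad k=1,\dots,4.\]
Take the linear combination of these four equations given by the coefficients of
\[ g(y)=y(y-1)(y-4)(y-\Delta^2).\]
The result is $\sum_ig(\Delta^2d_i^2)=0$. Each term is non-negative, and vanishes only if $\Delta^2d_i^2=4$. Thus $\Delta=\pm1$ and every $d_i$ equals $2$. Subtracting the equations for $k=1,2$ gives $B=-r$.

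Since $\Delta=\pm 1$, all levels are integers in the coordinate $s$. At a third level $s\ne 0,1$, with codimension $c$, we would have
\[ A_0s^{2k}+A_1(s-1)^{2k}-r(2s-1)^{2k}+(G-c)=0,\qquad k=1,\dots,4.\]
The positive number $(2s-1)^2$ is larger than each of $s^2$, $(s-1)^2$ and $1$. By the non-vanishing of the Vandermonde determinant, $r=0$, contrary to our assumption.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem} \ref{thm:Semifree}]
By Lemmas \ref{lem:Dichotomy}, \ref{lem:CaseI} and \ref{lem:CaseII}, we may assume that there are exactly two levels, that every $d_i$ equals $2$, and that the formula of Lemma \ref{lem:Model} holds with $B=-r$. Interchanging the levels replaces $s$ by $1-s$, which preserves the form of this formula. We may therefore assume that the level $0$ is large in the sense of Section \ref{sec:TwoLevels}. In particular $D\ge 3$.

By \eqref{eqn:Gamma} with $k=2$, the Chern roots of the normal bundle at level $0$ satisfy
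\[ \sum_z(-\Delta z)^j=(A_1-2^jr)\,x^j,\qquad j=1,2,3.\]
By Lemma \ref{lem:Tame} and \eqref{eqn:Mult}, $\num{\log C_1}\equiv\log\num{C_1}$ modulo $t^{D+1}$. In the notation of \eqref{eqn:Roots}, this gives
\[ \sum_i(\Delta\eta_{1,i})^j=A_1-2^jr,\qquad j=1,2,3.\]
By Proposition \ref{prop:Congruence}, $\deg q\le 1$. Put $\theta=\Delta\eta_{0,1}$ if $\deg q=1$, and $\theta=0$ if $q$ is constant. Taking logarithms in \eqref{eqn:Congruence} shows that the sum of $(\Delta\eta)^j$ over all the numbers $\eta$ is $\mu'$, for $j=1,2,3$. Hence
\[ \theta^j=\mu'-A_1+2^jr,\qquad j=1,2,3.\]
Subtracting consecutive equations gives $\theta^2-\theta=2r$ and $\theta^3-\theta^2=4r$. Since $r\ne 0$, we conclude that $\theta=2$ and $r=1$. Thus $X$ is a quadric.
\end{proof}

\subsection{Remarks on other approaches and on the general problem.}
The problem of Dessai and Wiemeler is a relative of Petrie's conjecture \cite{Petrie}, which asserts that a homotopy complex projective space with a non-trivial smooth circle action has the standard Pontryagin classes. For projective spaces, actions with two fixed components were treated by Wang \cite{Wang}, and semifree actions by Yoshida \cite{Yoshida}. As in Section \ref{sec:TwoLevels}, the Chern classes of the normal bundles are central in that setting. There, however, each level carries a single fixed component, whose cohomology is generated by $x$. On a complete intersection of even dimension both statements can fail, because of the middle cohomology. Lemmas \ref{lem:Strata} and \ref{lem:Tame} serve as substitutes for them.

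A different approach is to assume that the action preserves a symplectic form, so that Morse theory is available. Lindsay \cite{Lindsay} obtained restrictions in this way, under hypotheses on the dimensions of the fixed components.

The bound $W$ enters our proof only in Corollary \ref{cor:Bound}, when there are three or more levels. If there were infinitely many complete intersections of a fixed dimension with circle actions, then all but finitely many of these actions would have at least three levels, and weights at least as large as $\big(\frac1n\sum_i(d_i^2-1)-1\big)^{1/2}$. We do not know how to exclude this.

\appendix

\section{Orientability of isotropy submanifolds.}
For spin manifolds the following fact is well known \cite{Edmonds,BT}. Since a complete intersection need not be spin, we include a proof.

\begin{proposition}
\label{prop:Orientable}
Let $S^1$ act smoothly on a closed simply connected manifold $X$ such that $H_2(X;\bZ)$ is free. Then every component $Y$ of $X^{\bZ_m}$ is orientable and has even real codimension.
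\end{proposition}
\begin{proof}
The normal bundle of $Y$ is $N^-\oplus N'$, where a generator of $\bZ_m$ acts on $N^-$ by $-1$, and $N'$ has a $\bZ_m$-invariant complex structure. The generator is isotopic to the identity, so $N^-$ has even rank $2l$. Since $X$ is orientable, $w_1(TY)=w_1(N^-)$. We may assume that $l>0$, so that $m$ is even, and that $Y$ is not a point.

The Borel construction $X_{S^1}$ is simply connected, and $\pi_2(X_{S^1})$ is an extension of $\bZ$ by $H_2(X;\bZ)$, hence is free. Therefore the equivariant class $w_2(TX)\in H^2(X_{S^1};\bZ/2)$ is the reduction of an integral class.

A loop in $Y$ determines a map $S^1\times B\bZ_m\rightarrow X_{S^1}$. Let $\epsilon\in H^1(S^1;\bZ/2)$ be the pullback of $w_1(TY)$ to the loop, and let $\beta\ne 0$ be the first Stiefel--Whitney class of the sign representation of $\bZ_m$. The pullback of the equivariant bundle $TY\oplus N^-$ has total Stiefel--Whitney class
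\[ (1+\epsilon)(1+\epsilon+\beta)(1+\beta)^{2l-1}.\]
Its first Stiefel--Whitney class is zero, and the component of its second in $H^1(S^1;\bZ/2)\otimes H^1(B\bZ_m;\bZ/2)$ is $\epsilon\beta$. This second class is the reduction of an integral class, because the same holds for $TX$ and for the complex bundle $N'$. But $H^1(B\bZ_m;\bZ)=0$, so every integral class of degree two on $S^1\times B\bZ_m$ is pulled back from $B\bZ_m$. Thus $\epsilon\beta=0$, and so $\epsilon=0$. As the loop was arbitrary, $w_1(TY)=0$.
\end{proof}

\end{document}
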